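# Sharp subsampling for semidefinite relaxations of Unique Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barak, Hardt, Holenstein and Steurer proved that a random set of $\mathrm{poly}(1/\varepsilon)\,n/\Delta$ vertices of a $\Delta$-regular unique game preserves the value of every "reasonable" semidefinite relaxation, up to a factor $9$ and an additive $\varepsilon$. They asked whether the factor can be removed. We show that the optimal factor is exactly $3$. For every fixed larger factor, we show that the optimal sample size is $\Theta(\varepsilon^{-1}\log R\cdot n/\Delta)$, where $R$ is the alphabet size. We also answer their question negatively for Max-Cut with triangle inequalities, and for the Lasserre hierarchy at every degree from $6$ up to linear in the sample size.

## 1. Introduction

### Setting

A unique game $G$ consists of a simple graph $(V,E)$ with $V=[n]$, an alphabet size $R\ge2$, and an $R\times R$ permutation matrix $O_{ij}=O_{ji}^{\mathsf T}$ for each edge. Throughout, the graph is $\Delta$-regular.

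A *vector solution* assigns to each vertex a matrix $x_i$ with $R$ rows, one vector per label, and Frobenius norm $\|x_i\|\le1$. We identify the solution with its Gram matrix $X=(x_ix_j^{\mathsf T})_{i,j}$. The cost of an edge is
$$c_{ij}(X)=\|x_i-O_{ij}x_j\|^2\in[0,4].$$

A nonempty compact set $\mathcal M$ of solutions is *reasonable* if it is closed under $(x_i)\mapsto(P_ix_{F(i)})$ for all maps $F:V\to V$ and all permutation matrices $P_i$. This covers every relaxation that is reasonable in the sense of [BHHS], including the Lasserre hierarchy. To see this, take the closure and rescale their vectors by $R^{-1/2}$, which turns their average over labels into our sum.

For $U\subseteq V$, let $E(U)$ be the set of induced edges and $e(U)=|E(U)|$. Put
$$\mathrm{cost}(U)=\min_{X\in\mathcal M}\sum_{ij\in E(U)}c_{ij}(X),\qquad \mathrm{sdp}(U)=\frac{\mathrm{cost}(U)}{e(U)},$$
with $0/0=0$. Let $U_m$ be a uniformly random $m$-subset of $V$. We use the notation
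$$\gamma=\mathrm{sdp}(V),\qquad \sigma=\mathbb E\,\mathrm{sdp}(U_m),\qquad D=m\Delta/n .$$
Thus the sample has $Dn/\Delta$ vertices and average degree about $D$.

Max-Cut is the case where $R=2$ and every $O_{ij}$ is the swap. Given unit vectors $z_i$ with Gram matrix $Y$, let $x_i$ have rows $\pm z_i/\sqrt8$. Then $c_{ij}=(1+Y_{ij})/2$, so sdp is the relaxed fraction of uncut edges. A compact set of such matrices $Y$ is reasonable when it is closed under $Y_{ij}\mapsto s_is_jY_{F(i)F(j)}$ for all maps $F$ and signs $s_i$.

### Previous results

The main theorem of [BHHS] states that for every reasonable relaxation and $D=\mathrm{poly}(1/\varepsilon)$,
$$\gamma/9-\varepsilon\le\sigma\le\gamma+\varepsilon. \tag{1}$$
Neither the polynomial nor its dependence on $R$ is specified. The main open question of that paper is whether strong relaxations of Max-Cut and Unique Games have *strong subsampling*, meaning (1) with $1$ in place of $1/9$. The authors suspected that they do not. We know of no later improvement of (1) and no answer to this question.

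There has been much progress for the *integral* optimum, following [GGR, AFKK]. Bender and Krauthgamer [BK] proved that $D=O(\varepsilon^{-2})$ suffices for Max-Cut. Bernasconi et al. [BCCFM] treat constraints of large arity, and Xu [X] tests $k$-colourability of dense graphs with $O(k\log k/\varepsilon)$ vertices. These results do not cover reasonable relaxations in general.

### New results

Logarithms are natural, and $C$ denotes an absolute constant.

**Theorem 1.** Let $\zeta=(\log R)/D$. For every regular unique game and every reasonable relaxation,
$$\sigma-C\zeta\ \le\ \gamma\ \le\ 3\sigma-\sigma^2/4+C\big(\sqrt{\sigma\zeta}+\zeta\big).$$
Consequently, for $\varepsilon,\eta\in(0,1)$:

- (a) if $D\ge C\log R/(\eta\varepsilon)$, then $(\tfrac13-\eta)\gamma-\varepsilon\le\sigma\le\gamma+\varepsilon$;
- (b) if $D\ge C\log R/\varepsilon^{3/2}$, then $\tfrac13\gamma-\varepsilon\le\sigma\le\gamma+\varepsilon$.

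In the next two theorems $D\ge1$ is an arbitrary fixed number and $m=\lceil Dn/\Delta\rceil$. The $o(1)$ terms tend to zero along a sequence of graphs.

**Theorem 2 (the factor is optimal).** For every odd $L\ge3$ there is a reasonable Max-Cut relaxation, obtained by adding polynomially many valid linear inequalities to the Goemans–Williamson program, such that on the tori $\mathbb Z_L^t$, as $t\to\infty$,
$$\gamma\ge\frac{1-e^{-\pi^2(3L-4)/(2L^2)}}{2L},\qquad \sigma\le\sin^2\frac{\pi}{2L}+o(1).$$

As $L\to\infty$, these bounds are asymptotic to $3\pi^2/(4L^2)$ and $\pi^2/(4L^2)$. So for every $c>1/3$ there is an $\varepsilon>0$ for which no value of $D$ guarantees $\sigma\ge c\gamma-\varepsilon$.

**Theorem 3 (strong subsampling fails for the standard relaxations).** There are sequences of regular Max-Cut instances with the following properties.

- (a) For the program with triangle inequalities, $\gamma\ge1/3$ and $\sigma\le1/4+o(1)$.
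- (b) For the Lasserre relaxation of any even degree $d$ with $6\le d\le\alpha m$, where $\alpha=\alpha(D)>0$, we have $\gamma\ge5/24-o(1)$ and $\sigma\le1/6+o(1)$.

**Theorem 4 (the sample size is optimal).** Consider the standard Unique Games relaxation, in which each $x_ix_i^{\mathsf T}$ is diagonal with trace $1$. For every $\kappa>0$ there are $c,m_0>0$ with the following property. Whenever $R$ is a power of two and $m\ge\max(m_0,\log_2R)$, some regular game with $n/3\le\Delta\le n/2$ has
$$\gamma\ge c(\log R)/m\qquad\text{and}\qquad\sigma\le\kappa\gamma .$$

Hence any threshold on $D$ that guarantees $\sigma\ge2\kappa\gamma-\varepsilon$ must be $\Omega_\kappa(\varepsilon^{-1}\log R)$ for small $\varepsilon$. This matches Theorem 1(a).

### Methods and credit

As in [BHHS], we decode a solution on the sample by letting each vertex copy a random sampled neighbour. This leads to the third power of the graph. Reducing the loss at that step from $9$ to $3$ takes only an elementary spectral inequality. The work lies in obtaining the optimal sample size and the lower bounds.

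Decoding from a small seed set goes back to [GGR]. The matrix Chernoff bound [T] would lose a factor $\log n$ in our argument, so we prove a substitute using a potential function from online learning. Related regularizers remove logarithms in [Ch, ALO].

The torus examples develop an observation of Feige and Schechtman [FS]: sparse samples of a geometric graph can satisfy most triangle inequalities. Theorem 3(a) is a discrete counterpart of their example. The contrast between dense and sparse XOR instances was used in [BHHS] for non-unique constraints. Theorem 3(b) transfers it to Max-Cut through a gadget with the same parameters as Håstad's gap for two-variable equations [H].

## 2. Preliminaries

Write $y_+=\max(y,0)$. Since $(y-a)_+\le y^2/(4a)$ for $a>0$, every random variable $W$ satisfies
$$\mathbb EW\le-a<0\quad\Longrightarrow\quad\mathbb EW_+\le\frac{\operatorname{Var}W}{4a}. \tag{2}$$

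Assume $D\ge1$, and put $\delta=m/n$ and $\mu=\delta^2|E|=mD/2$. Then $m>D$ and $(1-1/m)\mu\le\mathbb E\,e(U_m)\le\mu$.

Let $U$ be either $U_m$ or a set containing each vertex independently with probability $p\le\delta$. The indicators of two disjoint edges lying in $U$ have nonpositive covariance. So for any weights $\omega_e\in[0,1]$,
$$\operatorname{Var}\sum_{e\in E(U)}\omega_e\le|E|\delta^2+n\Delta^2\delta^3\le6\mu^2/m. \tag{3}$$
In particular, $Z=e(U_m)/\mathbb E\,e(U_m)$ has variance $O(1/m)$. Since $0\le\mathrm{sdp}\le4$, it follows that
$$\sigma=\frac{\mathbb E\,\mathrm{cost}(U_m)}{\mathbb E\,e(U_m)}+O(m^{-1/2}). \tag{4}$$

## 3. A matrix sampling lemma

**Lemma 5.** Let $\mathcal X$ be a nonempty compact convex set of positive semidefinite matrices. Fix $B\succ0$ and $0<\eta\le1/4$. Let $\xi_1,\dots,\xi_n$ be independent Bernoulli($q$) variables. Suppose that $Q_t$ is determined by $\xi_1,\dots,\xi_{t-1}$, that $0\preceq Q_t\preceq I$, and that $\langle Q_t,X\rangle\le1$ for all $X\in\mathcal X$. Then
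$$\mathbb E\max_{X\in\mathcal X}\Big[\frac\eta2\sum_t\big((1-\eta)q-\xi_t\big)\langle Q_t,X\rangle-\langle B,X\rangle\Big]\le-\log\det(I-e^{-B}).$$

*Proof.* We use the bosonic entropy function
$$g(\lambda)=(1+\lambda)\log(1+\lambda)-\lambda\log\lambda=1+\int_0^1\log(\lambda+s)\,ds .$$
It is nonnegative and concave on $[0,\infty)$, with $g(0)=0$. Define
$$\Phi(Y)=\max_{X\in\mathcal X}\big[\langle Y,X\rangle+\operatorname{tr}g(X)\big].$$

**Curvature.** Let $X\succ0$, let $H$ be symmetric, and let $0\preceq Q\preceq I$ with $\langle Q,X\rangle\le1$. Work in an eigenbasis of $X$, with eigenvalues $\lambda_a$. Differentiating $\log\det$ twice gives
$$-\frac{d^2}{dr^2}\operatorname{tr}g(X+rH)\Big|_{r=0}=\sum_{a,b}K_{ab}H_{ab}^2,\qquad K_{ab}=\int_0^1\frac{ds}{(\lambda_a+s)(\lambda_b+s)}.$$
Evaluating the integral shows that $1/K_{ab}$ is the logarithmic mean of $\lambda_a(1+\lambda_b)$ and $\lambda_b(1+\lambda_a)$. It is therefore at most their arithmetic mean, $(\lambda_a+\lambda_b)/2+\lambda_a\lambda_b$. Hence
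$$\sum_{a,b}\frac{Q_{ab}^2}{K_{ab}}\le\operatorname{tr}(Q^2X)+\operatorname{tr}(QXQX)\le\langle Q,X\rangle+\langle Q,X\rangle^2\le2\langle Q,X\rangle.$$
By Cauchy–Schwarz,
$$\langle Q,H\rangle^2\le2\langle Q,X\rangle\sum_{a,b}K_{ab}H_{ab}^2. \tag{5}$$

**One step.** Let $Q$ satisfy the hypotheses on $Q_t$. Let $X_0$ attain $\Phi(Y)$, and put $u_0=\langle Q,X_0\rangle$. We claim that
$$\Phi(Y+aQ)\le\Phi(Y)+(a+2a^2)u_0\qquad\text{for }|a|\le1/8. \tag{6}$$

Fix $X\in\mathcal X$ and put $u=\langle Q,X\rangle$. We bound the objective of $\Phi(Y+aQ)$ at $X$. The case $u=u_0$ is immediate, so assume $u\ne u_0$.

Let $X_r=X_0+r(X-X_0)$ and $h(r)=\langle Y,X_r\rangle+\operatorname{tr}g(X_r)$. For $0<r<1$, the matrices $X_r$ have a common range, which contains the ranges of $X_0$ and $X$. Applying (5) on that subspace gives
$$h''(r)\le-\frac{(u-u_0)^2}{2\max(u,u_0)}.$$
The function $h$ is continuous on $[0,1]$ and maximal at $0$. Integrating twice, we obtain
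$$\langle Y+aQ,X\rangle+\operatorname{tr}g(X)\le\Phi(Y)+au_0+\Big[a(u-u_0)-\frac{(u-u_0)^2}{4\max(u,u_0)}\Big].$$
If $u\le2u_0$, the bracket is at most $a(u-u_0)-(u-u_0)^2/(8u_0)\le2a^2u_0$. If $u>2u_0$, it is at most $(a-\frac18)(u-u_0)\le0$. This proves (6).

**Iteration.** Put $a_t=\frac\eta2((1-\eta)q-\xi_t)$. Then
$$|a_t|\le1/8,\qquad\mathbb Ea_t=-\eta^2q/2,\qquad\mathbb Ea_t^2\le\eta^2q/4.$$
By (6), $\Phi(-B+\sum_{s\le t}a_sQ_s)$ is a supermartingale. Since $g\ge0$, the expectation in the lemma is at most $\Phi(-B)$.

In an eigenbasis of $B$, concavity gives $\operatorname{tr}g(X)\le\sum_ag(X_{aa})$. For $b>0$ we have $\max_{\lambda\ge0}(g(\lambda)-b\lambda)=-\log(1-e^{-b})$. Thus $\Phi(-B)\le-\log\det(I-e^{-B})$. ∎

## 4. Proof of Theorem 1

We first treat independent sampling.

**Proposition 6.** Let $U$ contain each vertex independently with probability $p>0$, and put $\sigma_p=\mathbb E\,\mathrm{cost}(U)/(p^2|E|)\in[0,4]$. For $0<\eta\le1/10$ and $k=\eta p\Delta$,
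$$\gamma\le3\sigma_p-\sigma_p^2/4+O\big(\eta\sigma_p+(\log R)/k\big).$$

*Proof.* Since $\gamma\le4$, we may assume that $k$ exceeds a large absolute constant. Write $U=S\cup T$, where $S$ and $T$ are independent samples with rates $\eta p$ and
$$q=\frac{(1-\eta)p}{1-\eta p}\ge(1-\eta)p.$$

**Step 1: decoding from $S$.** Let $N(i)$ be the neighbourhood of $i$, and let $k_i=|N(i)\cap S|$, a binomial variable with mean $k$. Call an edge $ij$ *good* if $k_i,k_j\ge k/2$. Let $b$ be the fraction of edges that are not good. By the Chernoff bound, $\mathbb Eb\le2e^{-k/8}$.

For $k_i>0$ define
$$y_i=\frac1{k_i}\sum_{u\in N(i)\cap S}O_{iu}x_u,\qquad w_i=\frac1{k_i}\sum_{u\in N(i)\cap S}\|x_u\|^2,\qquad v_i=w_i-\|y_i\|^2\ge0.$$
Set all three to zero if $k_i=0$. For a good edge put
$$f_{ij}(X)=w_i+w_j-2\langle y_i,O_{ij}y_j\rangle=v_i+v_j+\|y_i-O_{ij}y_j\|^2. \tag{7}$$
For all other edges put $f_{ij}=0$. Let $\bar f(X)$ be the average of $f_{ij}(X)$ over $E$.

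Let $X\in\mathcal M$. Independently for each $i$ with $k_i>0$, replace $x_i$ by $O_{iu}x_u$ for a uniformly random $u\in N(i)\cap S$. The new solution lies in $\mathcal M$, and a good edge has expected cost $f_{ij}(X)$. Therefore
$$\gamma\le\bar f(X)+4b\qquad\text{for every }X\in\mathcal M. \tag{8}$$

Let $X^U\in\mathcal M$ attain $\mathrm{cost}(U)$, chosen as a function of $U$ alone.

**Step 2: the decoded cost on sampled edges.** We show that
$$\mathbb E\sum_{ij\in E(U)}f_{ij}(X^U)\le p^2|E|\big(3\sigma_p-\sigma_p^2/2+4/k\big). \tag{9}$$

Condition on $U$, and let $x$ be the solution $X^U$. Now $S$ contains each vertex of $U$ independently with probability $\eta$. Let $d_i$ be the degrees in $G[U]$, and ignore isolated vertices. Define $y_i^U$ and $w_i^U$ as above with $U$ in place of $S$. Define $f_{ij}^U$ from them by (7), for every edge of $G[U]$.

The operator $(Px)_i=y_i^U$ is a self-adjoint contraction for the inner product $\langle x,x'\rangle_d=\sum_id_i\langle x_i,x_i'\rangle$. Expanding the definitions gives
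$$\mathrm{cost}(U)=\langle x,(I-P)x\rangle_d,\qquad\sum_{ij\in E(U)}f_{ij}^U=\langle x,(I-P^3)x\rangle_d .$$
On $[-1,1]$ we have $1-\lambda^3\le3(1-\lambda)-(1-\lambda)^2$. Using Cauchy–Schwarz and $\langle x,x\rangle_d\le2e(U)$, we get
$$\sum_{ij\in E(U)}f_{ij}^U\le3\,\mathrm{cost}(U)-\frac{\mathrm{cost}(U)^2}{2e(U)}. \tag{10}$$

Put $(\hat y_i,\hat w_i)=(y_i,w_i)$ if $k_i>0$, and $(\hat y_i,\hat w_i)=(y_i^U,w_i^U)$ otherwise. Given $k_i$, the set $N(i)\cap S$ is a uniform $k_i$-subset of $N(i)\cap U$. So $\hat y_i$ and $\hat w_i$ have means $y_i^U$ and $w_i^U$, and
$$\mathbb E\|\hat y_i-y_i^U\|^2\le\mathbb E\frac{\mathbf 1[k_i>0]}{k_i}\le\mathbb E\frac2{k_i+1}\le\frac2{\eta d_i}.$$
The quantity $\hat w_i+\hat w_j-2\langle\hat y_i,O_{ij}\hat y_j\rangle$ is nonnegative, and it equals $f_{ij}$ on good edges. Bounding twice the covariance by the sum of the variances gives
$$\mathbb E[f_{ij}\mid U]\le f_{ij}^U+\frac2{\eta d_i}+\frac2{\eta d_j}.$$
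The error terms sum over $E(U)$ to at most $2|U|/\eta$, which has mean $4p^2|E|/k$. Finally, $\mathbb E[\mathrm{cost}(U)^2/e(U)]\ge\sigma_p^2p^2|E|$ by Cauchy–Schwarz. Together with (10), this proves (9).

**Step 3: from sampled edges to all edges.** Condition on $S$. Let $\mathcal K$ be the convex set of all Gram matrices of $(x_u)_{u\in S}$ with $\|x_u\|\le1$. In this step and the next, solutions are restricted to $S$.

We can write $f_{ij}(X)=\langle F_{ij},X\rangle$, where the symmetric matrix $F_{ij}$ depends only on $S$ and the game. The inequality $0\le f_{ij}\le2w_i+2w_j$ holds for arbitrary vectors, and $w_i\le(2/k)\sum_{u\in S}\|x_u\|^2$ when $k_i\ge k/2$. Hence
$$0\preceq F_{ij}\preceq(8/k)I,\qquad\langle F_{ij},X\rangle\le4\quad\text{for }X\in\mathcal K. \tag{11}$$

Let $\xi_t=\mathbf 1[t\in T]$. Put $z_{tj}=\xi_j/q$ for $j<t$ and $z_{tj}=1-\eta$ for $j>t$. Define
$$A_t=\sum_{j\in N(t)}z_{tj}F_{tj},\qquad W_t=\sum_{j\in N(t)}z_{tj},\qquad A_t'=\frac{A_t}{\max(1,W_t/(2\Delta))}.$$
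Comparing the coefficients of each $F_{ij}$ gives the identity
$$(1-\eta)^2\sum_{ij\in E}F_{ij}-q^{-2}\sum_{ij\in E(T)}F_{ij}=\sum_t(1-\eta-\xi_t/q)A_t. \tag{12}$$

On $\mathcal K$ we have $0\le\langle A_t-A_t',X\rangle\le4(W_t-2\Delta)_+$. Since $\mathbb EW_t\le\Delta$ and $\operatorname{Var}W_t\le\Delta/q$, this upper bound has mean at most $1/q$ by (2).

By (11), Lemma 5 applies with $\mathcal X=\mathcal K/k$ and $Q_t=kA_t'/(16\Delta)$. Let $B\succ0$ depend only on $S$, and put $\Lambda=-\log\det(I-e^{-B})$. Evaluate the maximum in the lemma at $X^U/k$, multiply by $64/(\eta qn)$, use (12), and average over $S$. This gives
$$\mathbb E\Big[(1-\eta)^2\bar f(X^U)-\frac{\sum_{ij\in E(T)}f_{ij}(X^U)}{q^2|E|}\Big]\le\frac2{q\Delta}+\frac{64}{\eta qn}\,\mathbb E\Big[\Lambda+\frac{\langle B,X^U\rangle}k\Big]. \tag{13}$$

**Step 4: the choice of $B$.** Define the symmetric matrix $\Pi$ by $\langle\Pi,X\rangle=\Delta^{-1}\sum_ik_i\|y_i\|^2$. Regularity gives $\sum_ik_iw_i=\Delta\operatorname{tr}X$, so
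$$\langle I-\Pi,X\rangle=\Delta^{-1}\sum_ik_iv_i .$$
Thus $0\preceq\Pi\preceq I$. When $k_i>0$, the quadratic form $\|y_i\|^2$ has trace $R/k_i$. Hence $\operatorname{tr}\Pi\le Rn/\Delta$. Take
$$B=\log(2R)\,I+(\log k)(I-\Pi).$$
Then $e^{-B}\preceq I/2$. By convexity, $k^{\lambda-1}\le\lambda+1/k$ on $[0,1]$. Therefore
$$\Lambda\le2\operatorname{tr}e^{-B}\le\frac1R\Big(\operatorname{tr}\Pi+\frac{R|S|}k\Big)\le\frac n\Delta+\frac{|S|}k .$$

For $X\in\mathcal K$ we have $v_i\le1$, so (7) gives $\sum_iv_i\le\frac n2(\bar f(X)+2b)$. Also $k_iv_i\le2kv_i+(k_i-2k)_+$. It follows that
$$\frac{\langle B,X\rangle}k\le\frac{|S|\log(2R)}k+\frac{n\log k}\Delta\Big(\bar f(X)+2b+\frac1{kn}\sum_i(k_i-2k)_+\Big).$$
Now $\mathbb E|S|/k=n/\Delta$, and $\mathbb E(k_i-2k)_+\le1/4$ by (2). Writing $\phi=\mathbb E\bar f(X^U)$, we obtain
$$\mathbb E\big[\Lambda+\langle B,X^U\rangle/k\big]\le\frac n\Delta\big(\phi\log k+O(\log R)\big).$$

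Insert this in (13). Since $E(T)\subseteq E(U)$ and $\eta q\Delta\ge k/2$, inequality (9) yields
$$\Big((1-\eta)^2-\frac{128\log k}k\Big)\phi\le\frac{3\sigma_p-\sigma_p^2/2}{(1-\eta)^2}+O\Big(\frac{\log R}k\Big).$$
As $k$ is large,
$$\phi\le3\sigma_p-\sigma_p^2/2+O\Big(\eta\sigma_p+\frac{\sigma_p\log k}k+\frac{\log R}k\Big).$$
The middle error term is at most $\sigma_p^2/4+O((\log k)^2/k^2)\le\sigma_p^2/4+O(1/k)$. Taking expectations in (8) finishes the proof. ∎

**Proof of Theorem 1.** We first show that for every $0<\eta\le1/10$,
$$\gamma\le3\sigma-\sigma^2/4+O(\eta\sigma+\zeta/\eta). \tag{14}$$
We may assume $\eta D\ge2$. Let $U$ be an independent sample with rate $p=(1-\eta)\delta$. Couple $U$ and $U_m$ as initial segments of one random ordering of $V$, so that one contains the other. Then
$$\mathrm{cost}(U)\le(1+\eta)\mu\,\mathrm{sdp}(U_m)+4\big(e(U_m)-(1+\eta)\mu\big)_++4\big(e(U)-e(U_m)\big)_+ .$$
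Both variables inside the positive parts have mean at most $-\eta\mu$. By (3), both have variance $O(\mu^2/m)$. So (2) gives
$$\sigma_p\le\sigma+O\big(\eta\sigma+1/(\eta D)\big).$$
The function $3s-s^2/4$ is increasing and $3$-Lipschitz on $[0,4]$, so Proposition 6 implies (14). Choosing $\eta=\min(1/10,\sqrt{\zeta/\sigma})$ proves the upper bound on $\gamma$.

For the lower bound we may assume $D\ge1$. Fix an optimal solution for the whole game, and let $\rho\in[0,4]$ be its average cost on $E(U_m)$. With $Z$ as in Section 2, the variable $W=\rho Z$ has mean $\gamma$, and it has variance $O(1/m)$ by (3). Hence
$$\sigma-\gamma\le\mathbb E\rho-\gamma=\mathbb E\big[\rho(1-Z)^2\big]+\mathbb E\big[(W-\gamma)(1-Z)\big]=O(1/m)=O(\zeta).$$

Part (a) follows from $C\sqrt{\sigma\zeta}\le\eta\sigma+O(\zeta/\eta)$. Part (b) follows from $C\sqrt{\sigma\zeta}-\sigma^2/4\le O(\zeta^{2/3})$. ∎

## 5. Odd tori: proofs of Theorems 2 and 3(a)

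**The relaxation.** Fix an odd $L\ge3$ and $0<\tau\le1$. Let $\mathcal M_{L,\tau}$ consist of the matrices $Y\succeq0$ with unit diagonal such that
$$\sum_{i=1}^L\frac{1-s_iY_{v_iv_{i+1}}}2\ge\tau \tag{15}$$
for all vertices $v_1,\dots,v_L,v_{L+1}=v_1$, not necessarily distinct, and all signs with $\prod_is_i=-1$.

Every cut satisfies (15), because at least one term equals $1$. The family of constraints is invariant under vertex maps and sign changes, so $\mathcal M_{L,\tau}$ is convex and reasonable. The set $\mathcal M_{3,1}$ is exactly the relaxation with triangle inequalities.

**The graph.** Let $V=\mathbb Z_L^t$, and join two points if they differ by $\pm1$ in one coordinate and agree elsewhere. Then $\Delta=2t$ and $\delta=O(1/t)$. In this section, implied constants depend on $L$ and $D$.

The edges split into axis-parallel $L$-cycles. Applying (15) to each cycle with all $s_i=-1$ gives
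$$\gamma\ge\tau/L. \tag{16}$$

**A solution on the sample.** Call $A\subseteq V$ *crowded* if $3\le|A|\le L$ and at most $|A|-2$ coordinates are nonconstant on $A$. Call $v\in U_m$ *clean* if it lies in no crowded subset of $U_m$.

Condition on a given edge $uv$ being sampled, and consider crowded $r$-sets containing $v$.

- There are $O(t^{r-2})$ such sets that omit $u$. Each is sampled with probability at most $\delta^{r-1}$.
- There are $O(t^{r-3})$ such sets that contain $u$, because one nonconstant coordinate is prescribed. Each is sampled with probability at most $\delta^{r-2}$.

By symmetry in $u$ and $v$, both endpoints are clean with probability $1-O(1/t)$.

Put $\theta=\pi-\pi/L$, so that $L\theta\in2\pi\mathbb Z$. Give each clean vertex the unit vector
$$z_v=\bigotimes_{a=1}^t(\cos\theta v_a,\ \sin\theta v_a).$$
Give every other vertex of $V$ its own unit vector, orthogonal to all the rest. Let $Y$ be the Gram matrix. For clean $u$ and $v$, let $p\in\mathbb Z^t$ represent $v-u$ with all $|p_a|<L/2$. Then
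$$Y_{uv}=(-1)^{\sum_ap_a}\prod_a\cos(\pi p_a/L), \tag{17}$$
and all these cosines are positive. An edge with clean endpoints has cost $\sin^2(\pi/(2L))$. Provided that $Y$ is always feasible, (4) gives
$$\sigma\le\sin^2\frac\pi{2L}+o(1). \tag{18}$$

**Proof of Theorem 2.** Let $\psi(s)=\frac12(1-e^{-\pi^2s/(2L^2)})$, which is increasing and subadditive for $s\ge0$. Take $\tau=\psi(3L-4)<1/2$. By (16) and (18), it remains to verify (15).

If some $s_iY_{v_iv_{i+1}}\le0$, that term alone exceeds $\tau$. So suppose that all these products are positive. The $v_i$ are then not all equal, because $\prod_is_i=-1$. Hence they are all clean.

Let $p^{(i)}$ represent $v_{i+1}-v_i$ as in (17). Then $s_i=(-1)^{\sum_ap_a^{(i)}}$, so $\sum_ip^{(i)}\ne0$ in $\mathbb Z^t$.

Split the closed walk at repeated vertices into closed walks without repetitions. One of them has a nonzero sum of steps. Let $r$ be its length. Closed walks of length $1$ or $2$ have sum zero, so $3\le r\le L$. Its vertices are clean, so at least $r-1$ coordinates are nonconstant on it.

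In some coordinate, the steps of this walk sum to a nonzero multiple of $L$. Every integer $j$ satisfies $j^2\ge3|j|-2$, so the squared steps in that coordinate sum to at least $3L-2r$. Each other nonconstant coordinate changes at least twice. Therefore
$$\sum_{i=1}^L\|p^{(i)}\|^2\ge3L-2r+2(r-2)=3L-4.$$

Since $\cos s\le e^{-s^2/2}$ for $|s|<\pi/2$, the $i$th term of (15) is at least $\psi(\|p^{(i)}\|^2)$. By subadditivity, the sum is at least $\psi(3L-4)=\tau$. ∎

**Proof of Theorem 3(a).** Take $L=3$ and $\tau=1$. Again it suffices to verify (15), which now reads $\sum_is_iY_{v_iv_{i+1}}\le1$. This is automatic when two of the three vertices coincide, so assume they are distinct.

For clean vertices, $Y_{uv}=(-1/2)^{h}$, where $h$ is their Hamming distance. If at most one of the three entries has absolute value $1/2$, the sum is at most $\frac12+\frac14+\frac14=1$.

Otherwise all three vertices are clean, and two of the pairs are at distance one. These two pairs differ in different coordinates, since the triple is not crowded. So the entries are $-\frac12,-\frac12,\frac14$. Their product is positive, so at least one signed term is negative, and the sum is at most $3/4$. ∎

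## 6. The Lasserre hierarchy: proof of Theorem 3(b)

A *pseudo-expectation* of even degree $d$ is a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $d$ modulo the relations $z_i^2=1$, such that $\tilde{\mathbb E}1=1$ and $\tilde{\mathbb E}P^2\ge0$ whenever $\deg P\le d/2$. It takes values in $[-1,1]$ on monomials. The degree-$d$ Lasserre relaxation consists of the matrices $Y_{ij}=\tilde{\mathbb E}z_iz_j$. It is reasonable, by the substitution $z_i\mapsto s_iz_{F(i)}$.

We use one published result.

**Theorem (Grigoriev [G], Schoenebeck [S]).** For every $c>0$ there is an $\alpha>0$ with the following property. Choose $\lceil cN\rceil$ independent equations $z_{i_1}z_{i_2}z_{i_3}z_{i_4}=s$ in $N$ variables, each with a uniform set of four variables and a uniform sign $s$. With probability $1-o(1)$, there is a pseudo-expectation of degree at least $\alpha N$ such that
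$$\tilde{\mathbb E}\big[(z_{i_1}z_{i_2}z_{i_3}z_{i_4}-s)P\big]=0$$
for every equation and every $P$ of degree at most $\alpha N-4$.

**The graph.** Take $N$ variables and put $h=32\binom{N-1}3$.

- Each of the $2N$ literals owns two blocks of $h$ *literal vertices*.
- For every set of four blocks belonging to four distinct variables, add a *clause vertex* joined to all $4h$ vertices of those blocks. These edges are *clause edges*.
- For each variable, join all $2h$ vertices of its positive literal to all $2h$ vertices of its negative literal. These edges are *negation edges*.

Each block lies in $4^3\binom{N-1}3=2h$ clauses, so the graph is $4h$-regular. It has $2Nh$ clause vertices and $n=6Nh$ vertices in all. Hence $m=\lceil3DN/2\rceil$. Clause edges make up two thirds of all edges.

**The full graph.** For $\pm1$ variables $y,x_1,\dots,x_4$, let $e_j$ be the $j$th elementary symmetric polynomial in the $x_a$. Direct evaluation gives
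$$|e_1|=\tfrac32+\tfrac12e_2-\tfrac12e_4 .$$
We claim that $ye_1+|e_1|$ is a sum of squares of polynomials of degree at most $3$.

Put $s_a=yx_a$. Let $I_0$ be the indicator that all $s_a$ equal $1$, and let $I_a$ be the indicator that only $s_a$ equals $-1$. Then
$$ye_1+|e_1|=8I_0+4\sum_{a=1}^4I_a=2\sum_{a=1}^4(I_0+I_a)^2+2(I_1-I_2)^2+2(I_3-I_4)^2 .$$
In each squared expression the coefficient of $s_1s_2s_3s_4$ cancels. Multiplying the expression by $y$ leaves its square unchanged and produces a polynomial of degree at most $3$ in $(y,x)$. This proves the claim.

Let $\tilde{\mathbb E}$ have degree at least $6$, and let $\bar z$ be the average of the variables of all literal vertices. Choose a random clause vertex $y$, order its blocks randomly, and choose a random vertex $x_a$ in each block. The tuple $(x_1,\dots,x_4)$ is within total variation distance $O(1/N)$ of four independent uniform literal vertices. Averaging the claim gives
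$$\mathbb E\,\tilde{\mathbb E}[ye_1]\ge-\tfrac32-3\tilde{\mathbb E}\bar z^2+\tfrac12\tilde{\mathbb E}\bar z^4-O(1/N).$$
Since $\tilde{\mathbb E}\bar z^4\ge0$, the average cost of a clause edge is
$$\tfrac12+\tfrac18\mathbb E\,\tilde{\mathbb E}[ye_1]\ge\tfrac5{16}-\tfrac38\tilde{\mathbb E}\bar z^2-O(1/N).$$

A negation edge $uv$ has cost $\tilde{\mathbb E}((z_u+z_v)/2)^2$. The average of $(z_u+z_v)/2$ over these edges is $\bar z$, so their average cost is at least $\tilde{\mathbb E}\bar z^2$. Combining the two bounds with weights $2/3$ and $1/3$ gives $\gamma\ge5/24-O(1/N)$.

**The sample.** For each sampled clause vertex, with literals $\ell_1,\dots,\ell_4$, impose the equation $\ell_1\ell_2\ell_3\ell_4=-1$. There are at most $m$ such vertices. Given their number, they form a uniform subset of the $\Theta(N^4)$ clause vertices, so they are within total variation distance $o(1)$ of independent draws. The cited theorem therefore gives, with probability $1-o(1)$, a pseudo-expectation of degree $\Omega_D(N)$ satisfying these equations. Choose it as a function of the set of sampled clause vertices.

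Now make the following substitutions:

- each literal vertex receives its literal;
- each sampled clause vertex receives $y=-\frac12(\ell_1+\ell_2+\ell_3+\ell_4)$;
- each remaining vertex receives $1$.

These substitutions have degree at most one. They respect the relation $y^2=1$ under $\tilde{\mathbb E}$, because
$$y^2-1=\tfrac12\,\ell_1(\ell_2+\ell_3+\ell_4)(1+\ell_1\ell_2\ell_3\ell_4).$$
We thus obtain a pseudo-expectation on $V$ of degree $\Omega_D(m)$.

Negation edges have cost zero. The $4h$ edges at a sampled clause vertex have average cost $\frac12-\frac14\tilde{\mathbb E}y^2=\frac14$. Given the sampled clause vertices, all literal vertices are equally likely to be sampled. By (3), the failure event contributes only $o(\mathbb E\,e(U_m))$ to the expected cost. Hence
$$\mathbb E\,\mathrm{cost}(U_m)\le\big(\tfrac14\cdot\tfrac23+o(1)\big)\,\mathbb E\,e(U_m),$$
and (4) gives $\sigma\le1/6+o(1)$. ∎

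## 7. Proof of Theorem 4

Write $R=2^{r+1}$, and take the labels to be pairs $(a,s)\in\mathbb F_2^r\times\mathbb F_2$. Let $\nu\le1/3$ be a small positive rational depending on $\kappa$, and put $\beta=\nu(r+1)/m\le1/3$.

**The game.** Take disjoint sets $A_1,A_2,B_1,B_2$ of size $\Delta/2$ and $Z_1,Z_2$ of size $w$. Then $n=2\Delta+2w$. Choose the sizes so that $2w/n=\beta$ and $R$ divides $w$. This is possible with $n$ arbitrarily large, and it gives $n/3\le\Delta\le n/2$.

Put a $(\Delta-w)$-regular graph on each of $A=A_1\cup A_2$ and $B=B_1\cup B_2$. Join $Z_i$ completely to $A_i\cup B_i$. The resulting graph is $\Delta$-regular.

Give each vertex of $Z_i$ a type $(\ell,c)\in\mathbb F_2^r\times\mathbb F_2$, using all types equally often. An edge from such a vertex to $B$ carries the permutation
$$(a,s)\mapsto(a,\ s+\langle\ell,a\rangle+c).$$
All other edges carry the identity.

**The full game.** The edges at $Z_1\cup Z_2$ form a fraction $2\beta$ of all edges. Match $A_i$ with $B_i$. Within $Z_i$, match the vertices of type $(\ell,0)$ with those of type $(\ell,1)$. This splits those edges into $4$-cycles, each consisting of one matched pair of each kind.

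Around each cycle, the constraints compose to the fixed-point-free permutation $O:(a,s)\mapsto(a,s+1)$. The rows of each $x_u$ are orthogonal, so $\|x_u-Ox_u\|^2=2$. By the triangle inequality and Cauchy–Schwarz, the four edges of a cycle have total cost at least $1/2$. Thus
$$\gamma\ge\frac\beta4=\frac{\nu\log_2R}{4m}.$$

**The sample.** As $n\to\infty$ with $m$ fixed, we may treat the sample as $m$ independent uniform vertices, at the price of an $o(1)$ error. Let $K$ be the number of draws in $Z_1\cup Z_2$. It is binomial with mean $\lambda=\beta m=\nu(r+1)$.

Call such a draw *redundant* if its vector $\ell$ lies in the affine span of the earlier ones. Let $J$ be the number of redundant draws. The first of the $K$ draws is never redundant, and for $j\ge2$ the $j$th is redundant with probability at most $2^{j-2-r}$. Hence
$$\mathbb EJ\le2^{-r}\,\mathbb E(2^K-1-K)\le2^{-r}(e^\lambda-1-\lambda)\le2^{-r}\lambda^2e^\lambda=O(\nu\lambda).$$
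The last step holds uniformly in $r$ because $e^\nu\le e^{1/3}<2$.

For the nonredundant draws, the equations $\langle\ell,a\rangle+s=c$ are linearly independent, so they have a solution $(a,s)$. Label $B$ by $(a,s)$ and all other vertices by $(a,0)$. In the sample, only edges at redundant draws can be violated, and each violated edge costs $2$. So $\mathrm{cost}(U_m)\le2mJ$.

Since $\Delta\ge n/3$, the sample has at least $\binom m2/3$ edges in expectation. By the bounded differences inequality, it has at least $m^2/20$ edges except with probability $e^{-\Omega(m)}$. Therefore
$$\sigma\le O(\nu\beta)+4e^{-\Omega(m)}+o(1).$$
Recall that $\gamma\ge\beta/4\ge\nu/(4m)$. Choosing first $\nu$ small, then $m_0$ large, and then $n$ large gives $\sigma\le\kappa\gamma$. ∎

## 8. What remains open

The constant $1/3$ is optimal for the class of reasonable relaxations, but a particular relaxation may admit a larger one. For Max-Cut, our results place it in $[1/3,3/4]$ for triangle inequalities, and in $[1/3,4/5]$ for each fixed Lasserre degree $d\ge6$. We do not decide whether strong subsampling holds at degree $4$. We also do not know whether the exponent $3/2$ is needed at the exact endpoint in Theorem 1(b).

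## References

[AFKK] N. Alon, W. Fernandez de la Vega, R. Kannan, M. Karpinski. Random sampling and approximation of MAX-CSPs. *J. Comput. Syst. Sci.* 67 (2003).

[ALO] Z. Allen-Zhu, Z. Liao, L. Orecchia. Spectral sparsification and regret minimization beyond matrix multiplicative updates. STOC 2015.

[BCCFM] M. Bernasconi, M. Castiglioni, A. Celli, G. Farina, G. Malavolta. A subsampling theorem for constraint satisfaction problems with large arity. arXiv:2608.00203.

[BHHS] B. Barak, M. Hardt, T. Holenstein, D. Steurer. Subsampling mathematical relaxations and average-case complexity. SODA 2011; arXiv:0911.5526 (revised version).

[BK] I. Bender, R. Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205.

[Ch] P. Christiano. Online local learning via semidefinite programming. STOC 2014.

[FS] U. Feige, G. Schechtman. On the optimality of the random hyperplane rounding technique for MAX CUT. *Random Structures & Algorithms* 20 (2002).

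[G] D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. *Theoret. Comput. Sci.* 259 (2001).

[GGR] O. Goldreich, S. Goldwasser, D. Ron. Property testing and its connection to learning and approximation. *J. ACM* 45 (1998).

[H] J. Håstad. Some optimal inapproximability results. *J. ACM* 48 (2001).

[S] G. Schoenebeck. Linear level Lasserre lower bounds for certain $k$-CSPs. FOCS 2008.

[T] J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).

[X] B. Xu. An improved bound for testing $k$-colorability. arXiv:2610.31489.
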